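\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\prm}{par}

\title{Deciding Rigidity of Multisegments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
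An irreducible component of Lusztig's nilpotent variety is rigid if it has a dense orbit. In type $A$ this is the Geiss--Leclerc--Schr\"oer condition on a multisegment, which is usually tested by random substitution. We show that it can be decided in deterministic polynomial time, in every simply-laced Dynkin type. The algorithm builds a graph whose cycle rank is the number of parameters of the component, so rigidity means that the graph is a forest. We also compute, in deterministic polynomial time, the generic dimensions of $\Hom$ and $\Ext^1$ between the component of a cluster monomial and an arbitrary component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The irreducible components of Lusztig's nilpotent varieties \cite{Lu} index the canonical basis, and are in bijection with Mirkovi\'c--Vilonen polytopes \cite{BK}. Those with a dense orbit are called \textbf{rigid}. They include the components attached to cluster monomials \cite{GLS06}. In type $A$, components are labeled by multisegments, as are irreducible representations of $p$-adic general linear groups. Following Geiss, Leclerc, and Schr\"oer, Lapid and M\'inguez \cite{LM18,LM20} conjectured that the induced representation $Z(\m)\times Z(\m)$ is irreducible exactly when the component of $\m$ is rigid. They call the latter condition $\mathrm{GLS}(\m)$.

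This condition says that a certain matrix of linear forms has full rank. It can be tested quickly at a random point, but a failed test does not prove that the condition fails. The work of Lapid and M\'inguez leaves the problem of finding an efficient deterministic criterion. They gave one by pattern avoidance for regular multisegments, those with distinct beginnings and distinct ends \cite{LM18}. In small rank the components are classified \cite{GS}. More recently, Lapid and Shusterman \cite{LS} studied the same rank problem and proved a hereditary theorem for rigid components. We know of no earlier deterministic polynomial-time criterion for arbitrary multisegments, and the purpose of this paper is to give one.

In Section \ref{sec:background}, we recall that the components for a Dynkin quiver $Q$ are labeled by multisets $\m$ of positive roots. We write $C_\m$ for the component and $\prm(\m)$ for the smallest codimension of an orbit in it. Inputs consist of $Q$ and the elements of $\m$ listed with repetition, so neither the rank nor the multiplicities are bounded. Section \ref{sec:examples} treats three small cases by hand.

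In Section \ref{sec:matrix}, we give a normal form for a general element of a matrix problem. The reduction is the generic branch of Belitskii's algorithm \cite{Be}, in the form developed by Sergeichuk \cite{Se}. The point for us is that this branch can be followed without ever writing down a general element. The only entries that occur before the first modulus appears are $0$ and $1$. Applying this in Section \ref{sec:rigid} gives our first main theorem.

\begin{maintheorem}\label{main:rigid}
There is a deterministic polynomial-time algorithm which, given a quiver $Q$ of type $A$, $D$, or $E$ and a multiset $\m$ of positive roots, decides whether $C_\m$ is rigid. If it is, the algorithm outputs the rigid module and its indecomposable summands. In particular, $\mathrm{GLS}(\m)$ is decidable in deterministic polynomial time.
\end{maintheorem}

The closest algorithms are Goodwin's test for dense orbits of Borel subgroups \cite{Go} and the algorithm of Derksen and Weyman for quivers without relations \cite{DW}. When $\m$ has no repeated element, the group involved is solvable and our procedure follows the same principle as Goodwin's.

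The normal form exists for nonrigid components too. Recall that the \textbf{cycle rank} of a graph is the number of edges outside a spanning forest.

\begin{maintheorem}\label{main:graph}
The normal form defines a graph $\Gamma_\m$ on the elements of $\m$ with the following properties. Let $\m_1,\ldots,\m_k$ be the vertex sets of its connected components.
\begin{enumerate}
\item A general module of $C_\m$ is a direct sum of indecomposable modules from $C_{\m_1},\ldots,C_{\m_k}$.
\item The cycle rank of $\Gamma_\m$ is $\prm(\m)$, and that of its $u$th connected component is $\prm(\m_u)$.
\item For fixed $c$, one can decide in deterministic polynomial time whether $\prm(\m_u)\le c$ for all $u$, and if so compute the normal form.
\end{enumerate}
\end{maintheorem}

We call $\m$ \textbf{$c$-bounded} if it satisfies the condition in (3). The case $c=0$ gives an analogue of Ringel's theorem that exceptional modules are tree modules \cite{Ri}.

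\begin{corollary}
A multisegment $\m$ satisfies $\mathrm{GLS}(\m)$ if and only if $\Gamma_\m$ is a forest. In that case, full rank is attained by setting the variables on the edges of $\Gamma_\m$ to $1$ and all other variables to $0$.
\end{corollary}

In Section \ref{sec:hom}, we turn to pairs of components. Let $\hom(\m,\n)$ and $\ext(\m,\n)$ be the generic dimensions of $\Hom$ and $\Ext^1$ on $C_\m\times C_\n$. These numbers determine the second rank condition $\mathrm{LC}$ of \cite{LM20}.

\begin{maintheorem}\label{main:hom}
The numbers $\hom(\m,\n)$, $\hom(\n,\m)$, and $\ext(\m,\n)$ can be computed in deterministic polynomial time in each of the following cases:
\begin{enumerate}
\item $\m$ and $\n$ are $c$-bounded, for a fixed $c$;
\item $C_\m$ is the component of a cluster monomial and $\n$ is arbitrary.
\end{enumerate}
\end{maintheorem}

In (2), no mutation sequence is supplied to the algorithm or computed by it. We do not obtain a deterministic algorithm for two arbitrary components.

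\section{Background}\label{sec:background}

We work over $\CC$. All varieties and algebras below are defined over $\QQ$, and running times count bit operations.

\subsection{Nilpotent Varieties}

Let $Q$ be a Dynkin quiver with arrows $h\colon s(h)\to t(h)$. Add a reverse arrow $\bar h$ for each $h$, and put $\bar{\bar h}=h$. Let $\epsilon$ be $1$ on the old arrows and $-1$ on the new ones. A module over the \textbf{preprojective algebra} $\Pi$ is a representation $X$ of the doubled quiver such that
\[\sum_{t(h)=i}\epsilon(h)X_hX_{\bar h}=0\qquad\text{for every vertex }i.\]
The \textbf{nilpotent variety} is the variety of $\Pi$-module structures on a fixed graded vector space.

For representations $M,N$ of $Q$, let $E(M,N)$ be the space of tuples of linear maps $y_h\colon M_{t(h)}\to N_{s(h)}$, indexed by the arrows of $Q$, such that
\[\sum_{t(h)=i}N_hy_h=\sum_{s(h)=i}y_hM_h\qquad\text{for every vertex }i.\]
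Composing on either side with a morphism of representations preserves these equations. Hence $E(M,M)$ is a bimodule over $\End_Q(M)$. A $\Pi$-module is the same as a pair $(M,x)$ with $x\in E(M,M)$, and
\begin{equation}\label{eq:hom}
\Hom_\Pi((M,x),(N,y))=\{\phi\in\Hom_Q(M,N)\mid \phi x-y\phi=0\}.
\end{equation}

Let $M_\beta$ be the indecomposable representation of $Q$ with dimension vector $\beta$. For a multiset $\m$ of positive roots, let $M_\m=\bigoplus_{\beta\in\m}M_\beta$, and set
\[A_\m=\End_Q(M_\m),\qquad E_\m=E(M_\m,M_\m).\]
The space $E_\m\cong\Ext^1_Q(M_\m,M_\m)^*$ is the conormal space to the orbit of $M_\m$.

\begin{theorem}[\cite{Lu}]
The irreducible components of the nilpotent varieties are the closures $C_\m$ of the sets $\{(M,x)\mid M\cong M_\m\}$.
\end{theorem}

Thus $\prm(\m)$ is the smallest codimension of an orbit of $A_\m^\times$ acting on $E_\m$ by conjugation. The tangent space to the orbit of $x$ is $[A_\m,x]$, where $[b,x]=bx-xb$.

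\subsection{Extensions}

A class in $\Ext^1_\Pi(X,Y)$ is represented by a tuple $u_h\colon X_{s(h)}\to Y_{t(h)}$ that satisfies the linearized preprojective relations. Here $h$ runs over the arrows of the doubled quiver, and tuples are taken modulo the coboundaries $Y_h\phi-\phi X_h$ of graded linear maps $\phi$.

\begin{proposition}[{\cite[Lemma 1 and its proof]{CB00}}]\label{prop:CB}
The formula
\[\langle u,v\rangle=\sum_h\epsilon(h)\operatorname{tr}(u_hv_{\bar h})\]
defines a perfect pairing between $\Ext^1_\Pi(X,Y)$ and $\Ext^1_\Pi(Y,X)$. If $(\ ,\ )$ is the symmetric Cartan form, then
\[\dim\Ext^1_\Pi(X,Y)=\dim\Hom_\Pi(X,Y)+\dim\Hom_\Pi(Y,X)-(\underline{\dim}X,\underline{\dim}Y).\]
\end{proposition}

A module $X$ is \textbf{rigid} if $\Ext^1_\Pi(X,X)=0$. The next standard lemma shows that $C_\m$ is rigid exactly when some $(M_\m,x)$ is.

\begin{lemma}\label{lem:lagrangian}
Let $X=(M_\m,x)$. The image $L$ of $E_\m$ in $\Ext^1_\Pi(X,X)$ is isomorphic to $E_\m/[A_\m,x]$, and $L^\perp=L$.
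\end{lemma}

\begin{proof}
We view elements of $E_\m$ as tuples vanishing on the arrows of $Q$, so $L$ is isotropic. The coboundary of $\phi$ vanishes on these arrows exactly when $\phi\in A_\m$. This gives the isomorphism. With $d=\underline{\dim}X$, the Euler form gives $\dim A_\m-\dim E_\m=(d,d)/2$. Therefore $\dim L=\dim\End_\Pi(X)-(d,d)/2$, which is half of $\dim\Ext^1_\Pi(X,X)$.
\end{proof}

\subsection{Multisegments}

Suppose that $Q$ is $1\to2\to\cdots\to n$. Positive roots are then segments $[a,b]$, and $\m=\sum_i[a_i,b_i]$ is a \textbf{multisegment}. The spaces $A_\m$ and $E_\m$ have bases
\[\{g_{ij}\mid a_i\le a_j\le b_i\le b_j\},\qquad \{\varepsilon_{ij}\mid a_i\le a_j-1\le b_i\le b_j-1\},\]
respectively. They multiply as matrix units, except that a product whose indices violate the relevant inequalities is zero. The condition $\mathrm{GLS}(\m)$ is that $[A_\m,x]=E_\m$ for some $x$. Up to the order of its arguments, $\mathrm{LC}(\m,\n)$ is the condition that the map $\Hom_Q(M_\m,M_\n)\to E(M_\m,M_\n)$ in \eqref{eq:hom} is onto for some $x$ and $y$.

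\section{First Examples}\label{sec:examples}

These examples display the three kinds of step that occur in general.

\subsection{A Ladder}

Let $\m=[1,2]+[2,3]+[3,4]$. Then $E_\m$ has basis $\varepsilon_{12},\varepsilon_{23},\varepsilon_{13}$. Diagonal matrices scale the first two coordinates of a general element to $1$. For $x=\varepsilon_{12}+\varepsilon_{23}$ we have $[g_{12},x]=\varepsilon_{13}$, so the third coordinate can be cleared. Hence $C_\m$ is rigid. The nonzero entries of $x$ form a path.

\subsection{Leclerc's Example}\label{sec:leclerc}

Let $\m=[1,2]+[2,4]+[3,3]+[4,5]$, as in \cite{Le}. Now $E_\m$ has basis $\varepsilon_{12},\varepsilon_{13},\varepsilon_{24},\varepsilon_{34}$. The off-diagonal elements $g_{12}$ and $g_{24}$ act by zero. Three coordinates can be scaled to $1$, after which the fourth is invariant. So $\prm(\m)=1$, and the nonzero entries form a four-cycle.

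\subsection{A Repeated Segment}\label{sec:repeated}

Add a second copy of $[1,2]$ to the previous example, with index $1'$. The columns indexed by $2$ and $3$ are now general vectors of $\CC^2$, and $\operatorname{GL}_2$ moves them to the standard basis. The remaining torus scales the last two coordinates. Thus
\[x=\varepsilon_{12}+\varepsilon_{1'3}+\varepsilon_{24}+\varepsilon_{34}\]
has a dense orbit. Here the group preserves no complete flag in $E_\m$, so the coordinates have to be treated in blocks.

\section{Matrix Problems}\label{sec:matrix}

We now describe the generic branch of Belitskii's reduction \cite{Be,Se}. The relation between indecomposability and the entries created by identity steps is also familiar in that theory \cite{XZ}. We give complete proofs of everything we use.

\begin{definition}
A \textbf{matrix problem} consists of disjoint, finite, totally ordered sets $I_1,\ldots,I_r$, together with
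\begin{enumerate}
\item a finite-dimensional algebra $A=S\oplus J$, where $S=\prod_i\Mat(I_i\times I_i)$ is a unital subalgebra and $J$ is a nilpotent ideal;
\item an $A$-bimodule $E=E_1\oplus\cdots\oplus E_s$, where $E_a=\Mat(I_{i(a)}\times I_{j(a)})$, the algebra $S$ acts by matrix multiplication, and
\[JE_a+E_aJ\subseteq E_{a+1}\oplus\cdots\oplus E_s.\]
\end{enumerate}
It is given by rational structure constants with respect to the matrix units and a basis of $J$.
\end{definition}

\subsection{Strips and Blocks}

A \textbf{striping} divides each $I_i$ into nonempty intervals, called \textbf{strips}, and divides the set of all strips into \textbf{classes}. Strips in one class must have equal size. A striping cuts $S$ and each $E_a$ into rectangular \textbf{blocks}.

Let $D\subseteq S$ consist of the block diagonal matrices whose diagonal blocks agree on strips of the same class. It is a product of matrix algebras, one for each class. Let $U$ be the sum of $J$ and the strictly block upper triangular part of $S$. Then $D\oplus U$ is an algebra in which $U$ is a nilpotent ideal.

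A coordinate subspace $F\subseteq E$ is \textbf{closed} if, whenever it contains a position of $E_a$, it contains all positions of $E_a$ weakly above and weakly to the right of it, and all of $E_{a+1},\ldots,E_s$. Suppose that $F\ne0$ is closed and is a sum of blocks. To find its \textbf{first block} $W$, take the least $a$ with $F\cap E_a\ne0$, then the lowest row of blocks meeting $F\cap E_a$, then the leftmost block of $F$ in that row. Let $F'$ be the sum of the other blocks of $F$.

\begin{lemma}\label{lem:block}
The space $F'$ is closed. Both $W$ and $F'$ are $D$-bimodules, $W$ is simple, and $UF+FU\subseteq F'$.
\end{lemma}

\begin{proof}
Every block is a simple $D$-bimodule. No other block of $F\cap E_a$ lies weakly below and weakly to the left of $W$, so $F'$ is closed. Multiplication by a strictly block upper triangular matrix moves blocks strictly up or strictly right. It therefore maps $F$ into $F'$. Multiplication by $J$ maps $F$ into $E_{a+1}\oplus\cdots\oplus E_s\subseteq F'$.
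\end{proof}

\subsection{The Reduction}

Fix complex numbers $t_1,t_2,\ldots$ that are algebraically independent over $\QQ$, and call them \textbf{parameters}. The reduction maintains a striping, an element $x\in E$, and a closed sum of blocks $F$. Initially $x=0$, $F=E$, and each nonempty $I_i$ is a single strip in its own class.

While $F\ne0$, let $W$ be its first block. Say that $W$ has size $m\times n$, with row strip in class $p$ and column strip in class $q$. Choose $y\in W$ by the first applicable rule below, and replace $(x,F)$ by $(x+y,F')$.

\smallskip
\noindent\textbf{Zero step.} If
\begin{equation}\label{eq:test}
[b,x]\in F\setminus F'\quad\text{for some }b\in A,
\end{equation}
take $y=0$ and keep the striping.

\smallskip
\noindent\textbf{Identity step.} Suppose that $p\ne q$. If $m\ge n$, take $y=\left(\begin{smallmatrix}\mathrm{Id}_n\\0\end{smallmatrix}\right)$. Cut off the first $n$ elements of every strip of class $p$ and put these new strips in class $q$. If $m<n$, take $y=(0\ \ \mathrm{Id}_m)$. Cut off the last $m$ elements of every strip of class $q$ and put these new strips in class $p$. Empty strips are discarded.

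\smallskip
\noindent\textbf{Parameter step.} If $p=q$, let $y$ be diagonal, with $m$ unused parameters as its entries. Cut the strips of class $p$ into singletons. For each $k$, their $k$th elements form a new class.

\smallskip
The reduction ends after at most $\dim E$ steps. We call the final $x$ the \textbf{normal form}. At any stage, let $P\subseteq E$ be the span of the positions that hold parameters.

\begin{example}
In Section \ref{sec:repeated}, the first step is an identity step on a $2\times1$ block, and it separates $1$ from $1'$. The next is an identity step at $(1',3)$. Position $(1,3)$ gives a zero step, since $[g_{11'},x]=\varepsilon_{13}$. Two more identity steps finish the reduction.
\end{example}

\begin{lemma}\label{lem:invariant}
At every stage, $D$ commutes with $x$, and there is a subspace $K\subseteq U$ such that the following hold for every $z\in x+F$:
\begin{enumerate}
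\item $\{b\in A\mid[b,z]\in F\}=D\oplus K$;
\item $E=[A,z]+F+P$;
\item $\dim P=\dim E-\dim A+\dim(D\oplus K)-\dim F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially these hold with $D=S$ and $K=J$. Assume that they hold before some step, and use primes for the data after it.

By (1) with $z=x$, and because $D$ commutes with $x$, the space $K$ is a $D$-bimodule and
\[\partial\colon K\to F/F'\cong W,\qquad \kappa\mapsto[\kappa,x]\]
is a map of $D$-bimodules. Since $W$ is simple, $\partial$ is zero or onto. Again by (1), condition \eqref{eq:test} holds exactly when $\partial$ is onto.

Let $z\in x+y+F'$, so that $z\in x+F$. If $[b,z]\in F'$, then $b\in D\oplus K$ by (1). For $d\in D$ and $\kappa\in K$, Lemma \ref{lem:block} gives
\[[d+\kappa,z]\equiv[d,y]+\partial\kappa\pmod{F'}.\]
Denote the right side by $\theta(d+\kappa)\in W$. Then $\{b\mid[b,z]\in F'\}=\ker\theta$, and the image of $\theta$ lies in $[A,z]+F'$. We compute this kernel and image for each kind of step.

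\smallskip
\noindent\textbf{Case 1:} a zero step. The map $\theta$ is onto, with kernel $D\oplus\ker\partial$. Take $K'=\ker\partial$.

\smallskip
\noindent\textbf{Case 2:} an identity step. Here $\partial=0$ and $\theta(d+\kappa)=d_py-yd_q$, where $d_p,d_q$ are the components of $d$ at the two classes. This map is onto because $y$ has full rank. The equation $d_py=yd_q$ says that
\[d_p=\begin{pmatrix}d_q&*\\0&*\end{pmatrix}\ \text{ if }m\ge n,\qquad d_q=\begin{pmatrix}*&*\\0&d_p\end{pmatrix}\ \text{ if }m<n.\]
The block diagonal solutions form $D'$, and the upper right corner lies in $U'$. Let $K'$ be the sum of $K$ and that corner.

\smallskip
\noindent\textbf{Case 3:} a parameter step. Here $\theta(d+\kappa)=d_py-yd_p$, and $y$ is diagonal with distinct entries. The kernel is $D'\oplus K$, so take $K'=K$. The image is the off-diagonal part of $W$, and the diagonal part is added to $P$.

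\smallskip
In each case $D'\subseteq D$ commutes with $y$, hence with $x+y$, and (1) holds. Also $W$ is the direct sum of the image of $\theta$ and the span of the new parameter positions. This gives $F\subseteq[A,z]+F'+P'$, so (2) follows from the old statement (2). Rank-nullity for $\theta$ gives (3).
\end{proof}

Write $x(\tau)$ for the normal form with its parameters replaced by a tuple $\tau$ of complex numbers.

\begin{proposition}\label{prop:normal}
The normal form satisfies $E=[A,x]\oplus P$. The $A^\times$-conjugates of the elements $x(\tau)$ are dense in $E$, and the smallest codimension of an orbit in $E$ is $\dim P$.
\end{proposition}

\begin{proof}
At the end $F=0$. Parts (1) and (3) of Lemma \ref{lem:invariant} give $\dim[A,x]=\dim E-\dim P$, so the sum in (2) is direct. The map $(g,\tau)\mapsto gx(\tau)g^{-1}$ therefore has surjective differential at one point, and so is dominant. It follows that the largest orbit dimension in $E$ is the largest rank of $b\mapsto[b,x(\tau)]$. This map has entries in $\QQ[\tau]$, so its rank is largest at algebraically independent values.
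\end{proof}

\subsection{The Graph of the Normal Form}

At any stage, let $\Gamma$ be the graph on $I_1\sqcup\cdots\sqcup I_r$ with one edge for each nonzero entry of $x$, joining its row to its column. Loops and multiple edges are allowed. For a connected component $u$ of $\Gamma$, let $e_u\in S$ be the diagonal idempotent supported on $u$, and put $x_u=e_uxe_u$. Thus $x=\sum_ux_u$.

\begin{lemma}\label{lem:graph}
At every stage, the $e_u$ are the diagonal matrix units of $D$. The edges made by identity steps form a spanning forest of $\Gamma$.
\end{lemma}

\begin{proof}
The first claim says that each connected component consists of the $k$th elements of all the strips in one class, for some $k$. This holds initially, and a zero step changes nothing. An identity step joins disjoint pairs of components by one edge each. The pairs are precisely those identified by the new classes. A parameter step adds one edge inside each component of class $p$ and leaves the vertex sets of the components unchanged.
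\end{proof}

\begin{proposition}\label{prop:time}
Fix $c\ge0$. In deterministic polynomial time, one can decide whether every connected component of the final graph has cycle rank at most $c$, and if so compute the normal form.
\end{proposition}

\begin{proof}
Run the reduction with the parameters as symbols. Stop as soon as one connected component contains more than $c$ of them. Edges are never deleted, so by Lemma \ref{lem:graph} the answer is then negative.

It remains to perform the test \eqref{eq:test} while each component has at most $c$ parameters. Pick a position in $W$, with row in component $u$ and column in component $v$. If \eqref{eq:test} holds, then $\partial$ is onto, so some $\kappa$ maps to the matrix unit at this position. So does $e_u\kappa e_v$. We may therefore restrict the test to $b\in e_uAe_v$, where $[b,x]=bx_v-x_ub$. The test succeeds exactly when this map has larger rank as a map to $E/F'$ than as a map to $E/F$.

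The entries of both matrices have degree at most one in at most $2c$ parameters. Their coefficients are signed sums of polynomially many of the given structure constants, because every other entry of $x$ is $0$ or $1$. A nonzero minor has degree at most $\dim E$, so it is nonzero somewhere on the grid $\{0,\ldots,\dim E\}^{2c}$. Both ranks are thus found by polynomially many Gaussian eliminations on rational matrices of polynomial bit size.
\end{proof}

\begin{remark}
Removing the bound $c$ for arbitrary matrix problems would derandomize the rank computation for all matrices of linear forms. Given a bilinear map $V\times V_1\to V_2$, let $A=(\CC\oplus V)\times\CC$ with $V^2=0$. Let its two factors act on $E=V_1\oplus V_2$ on the left and right, respectively. The orbit of $(v_1,v_2)$ with $v_1\ne0$ has dimension $1+\dim Vv_1$.
\end{remark}

\section{Rigid Components}\label{sec:rigid}

\subsection{From Bimodules to Matrix Problems}

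Let $A_0=\bigoplus_i\CC e_i\oplus J_0$ be a finite-dimensional algebra, where the $e_i$ are orthogonal idempotents with sum $1$ and $J_0$ is a nilpotent ideal. Let $E_0$ be a finite-dimensional bimodule. Assume that these data are given by rational structure constants. For multiplicities $m_i$, written in unary, put
\[A=\bigoplus_{i,j}\Mat_{m_i\times m_j}\otimes\, e_iA_0e_j,\qquad E=\bigoplus_{i,j}\Mat_{m_i\times m_j}\otimes\, e_iE_0e_j.\]

\begin{lemma}\label{lem:inflate}
The pair $(A,E)$ can be written as a matrix problem in deterministic polynomial time.
\end{lemma}

\begin{proof}
Call an element $w$ homogeneous if $w=e_iwe_j$ for some $i,j$. Choose homogeneous bases of $J_0$ and $E_0$. Put $E^{(0)}=E_0$ and $E^{(k+1)}=J_0E^{(k)}+E^{(k)}J_0$. This filtration decreases strictly until it reaches zero. Select a basis of $E^{(k+1)}$ from the products of basis elements of $J_0$ and $E^{(k)}$. The selected vectors are products of at most $k+2$ original basis elements, so they have polynomial bit size.

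From these vectors, select a homogeneous basis $w_1,\ldots,w_s$ of $E_0$ adapted to the filtration, listed in order of increasing $k$. If $w_a=e_iw_ae_j$, set $E_a=\Mat_{m_i\times m_j}\otimes\, w_a$. Multiplication by $J_0$ raises the filtration degree, which is the required condition.
\end{proof}

\subsection{The Criterion}

Take $A_0=\End_Q(M)$ and $E_0=E(M,M)$, where $M=\bigoplus_\beta M_\beta$ has one summand for each positive root. Each $M_\beta$ has only scalar endomorphisms, so $A_0$ has the form above. The $M_\beta$ have the usual explicit integer matrices in types $A$ and $D$, and there are finitely many cases in type $E$. Hence $A_0$ and $E_0$ are computable in polynomial time by linear algebra. Lemma \ref{lem:inflate} now presents $(A_\m,E_\m)$ as a matrix problem. Fix this presentation and let $\Gamma_\m$ be the graph of its normal form.

For multisegments, no preparation is needed. There is one $E_a$ for each pair of segments $[k,l],[k',l']$ occurring in $\m$ with $k\le k'-1\le l\le l'-1$. List these pairs in increasing order of $k'+l'-k-l$.

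\begin{proof}[Proof of Theorem \ref{main:graph}]
Let $x$ be the normal form and $X=(M_\m,x)$. Then $X=\bigoplus_uX_u$, where $X_u=(M_{\m_u},x_u)$. By \eqref{eq:hom} and Lemma \ref{lem:invariant}, we have $\End_\Pi(X)=D\oplus K$. Here $K$ is the intersection of this algebra with $U$, so it is a nilpotent ideal. Lemma \ref{lem:graph} shows that
\[\End_\Pi(X_u)=\CC e_u\oplus e_uKe_u\]
is local. Hence $X_u$ is indecomposable.

Indecomposability is a constructible condition defined over $\QQ$. It therefore holds for $(M_{\m_u},x_u(\tau))$ on a dense open set of $\tau$. With the density statement of Proposition \ref{prop:normal}, this proves (1).

By Lemma \ref{lem:graph}, the cycle rank of $\Gamma_\m$ is $\dim P$, which equals $\prm(\m)$ by Proposition \ref{prop:normal}. Multiplying $E_\m=[A_\m,x]\oplus P$ on both sides by $e_u$ gives
\[E_{\m_u}=[A_{\m_u},x_u]\oplus e_uPe_u.\]
The argument of Proposition \ref{prop:normal} now gives $\prm(\m_u)=\dim e_uPe_u$, the cycle rank of $u$. This proves (2). Part (3) is Proposition \ref{prop:time}.
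\end{proof}

\begin{proof}[Proof of Theorem \ref{main:rigid}]
Apply Theorem \ref{main:graph} with $c=0$. The component is rigid exactly when the reduction makes no parameter step. In that case $[A_\m,x]=E_\m$, so $(M_\m,x)$ is the rigid module, and its indecomposable summands are the $X_u$.
\end{proof}

The same argument applies to the general presentations of Derksen and Fei \cite{DF}.

\begin{corollary}
Let $A_0$ be an algebra as above. Let $P_0,P_1$ be projective modules given by their multiplicities in unary. One can decide in deterministic polynomial time whether $\operatorname{Aut}(P_0)\times\operatorname{Aut}(P_1)$ has a dense orbit on $\Hom(P_1,P_0)$.
\end{corollary}

\begin{proof}
Let the two factors of $\End(P_0)\times\End(P_1)$ act on $\Hom(P_1,P_0)$ on the left and right, respectively. This pair has the form in Lemma \ref{lem:inflate}, so Propositions \ref{prop:normal} and \ref{prop:time} apply.
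\end{proof}

\section{Generic Homomorphisms}\label{sec:hom}

When $\n$ is arbitrary, its normal form may contain too many parameters to compute with. We instead compute the growth rate of $\hom(\m,k\n)$, where $k\n$ is $\n$ with its multiplicities multiplied by $k$. For cluster monomials this growth is exactly linear.

\subsection{Tropical Exchange Relations}

For a $\Pi$-module $X$, let $h_X(\n)$ and $h^X(\n)$ be the minima of $\dim\Hom_\Pi(X,Y)$ and $\dim\Hom_\Pi(Y,X)$ over $Y\in C_\n$. Both are additive on direct sums of modules $X$.

The following relation extends the tropical Pl\"ucker relations of Baumann and Kamnitzer \cite{BK}. It and Corollary \ref{cor:homogeneous} are essentially known from the theory of generic bases and tropical $F$-polynomials \cite{GLS12,Fei}. We include a direct proof.

\begin{lemma}\label{lem:tropical}
Suppose that $\dim\Ext^1_\Pi(X,X')=1$, and let
\[\xi\colon 0\to X\to B\to X'\to0,\qquad \xi'\colon0\to X'\to B'\to X\to0\]
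be nonsplit. Then
\[h_X+h_{X'}=\max(h_B,h_{B'}),\qquad h^X+h^{X'}=\max(h^B,h^{B'}).\]
\end{lemma}

\begin{proof}
Choose $Y=(M_\n,y)$ attaining all the minima, and let $L\subseteq\Ext^1_\Pi(Y,Y)$ be as in Lemma \ref{lem:lagrangian}. Let $f\colon X\to Y$ be a homomorphism and $\delta\in E_\n$. The dimension of $\Hom_\Pi(X,(M_\n,y+s\delta))$ is constant near $s=0$, so $f$ extends to a regular family $f_s$ of homomorphisms. Differentiating $f_sX_h=(Y_h+s\delta_h)f_s$ shows that $\delta f$ is a coboundary. Hence, for any $u'\in\Ext^1_\Pi(Y,X)$,
\[\langle\delta,fu'\rangle=\langle\delta f,u'\rangle=0.\]
Thus $fu'\in L^\perp=L$. In the same way, $f'u\in L$ for all $f'\colon X'\to Y$ and $u\in\Ext^1_\Pi(Y,X')$. Cyclicity of the trace now gives
\begin{equation}\label{eq:orthogonal}
\langle uf,u'f'\rangle=\langle f'u,fu'\rangle=0.
\end{equation}

The long exact sequence for $\xi$ gives $h_B(\n)\le h_X(\n)+h_{X'}(\n)$, with equality unless $f\xi\ne0$ for some $f$. The same holds for $\xi'$. Suppose that both inequalities are strict, so $f\xi\ne0$ and $f'\xi'\ne0$ for some $f,f'$. By Proposition \ref{prop:CB}, there is $u$ with $\langle uf,\xi\rangle=\langle u,f\xi\rangle\ne0$. So $uf\ne0$, and likewise $u'f'\ne0$ for some $u'$. These two classes lie in one-dimensional spaces that are dual to each other, which contradicts \eqref{eq:orthogonal}.

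For the second formula, apply the first to the transposed modules, defined by $(X^*)_h=(X_{\bar h})^*$. Transposition is an exact duality on $\Pi$-modules and permutes the components.
\end{proof}

A rigid module $T$ is \textbf{maximal rigid} if every indecomposable $X$ with $T\oplus X$ rigid is a summand of $T$. It is \textbf{basic} if it has no repeated summand. We use the following results of Geiss, Leclerc, and Schr\"oer.

\begin{theorem}[\cite{GLS06,GLS07,GLS11}]\label{thm:GLS}
Let $T\oplus X$ be basic and maximal rigid, with $X$ indecomposable and not projective. There is a unique indecomposable $X'\not\cong X$ such that $T\oplus X'$ is maximal rigid. It satisfies $\dim\Ext^1_\Pi(X,X')=1$, and the middle terms of both nonsplit extensions are direct sums of summands of $T$.

Moreover, $\bigoplus_\beta\Pi\otimes_{\CC Q}M_\beta$ and $\bigoplus_\beta\Hom_Q(\Pi,M_\beta)$ are basic maximal rigid modules related by a sequence of such \textbf{mutations}.
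\end{theorem}

A module is \textbf{reachable} if it is a direct sum of summands of a single module in this mutation class. The components of cluster monomials are the orbit closures of the reachable modules.

\begin{corollary}\label{cor:homogeneous}
If $X$ is reachable, then $h_X(k\n)=kh_X(\n)$ and $h^X(k\n)=kh^X(\n)$ for all $\n$ and all $k\ge1$.
\end{corollary}

\begin{proof}
For $X=\Pi\otimes_{\CC Q}M_\beta$, adjunction gives $h_X(\n)=\dim\Hom_Q(M_\beta,M_\n)$, which is linear in $\n$. Homogeneity is preserved by sums, differences, and maxima. By Lemma \ref{lem:tropical} and Theorem \ref{thm:GLS}, it is therefore preserved by mutation. For $h^X$, start instead from the modules $\Hom_Q(\Pi,M_\beta)$.
\end{proof}

\subsection{Noncommutative Rank}

Asymptotic dimensions of $\Hom$ into a general representation were studied for quivers by Crawley-Boevey \cite{CB96}. We compute them with the following theorem.

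\begin{theorem}[\cite{GGOW,IQS}]\label{thm:ncrank}
Let $L_0,\ldots,L_s$ be rational matrices of the same size. Let $r_k$ be the largest rank of $\sum_jL_j\otimes Z_j$ over all $k\times k$ matrices $Z_j$. Then $r_k/k$ converges to an integer, the \textbf{noncommutative rank}, which can be computed in deterministic polynomial time.
\end{theorem}

A general $Z_0$ is invertible, so requiring $Z_0=\mathrm{Id}_k$ does not change $r_k$.

\begin{proof}[Proof of Theorem \ref{main:hom}]
By Proposition \ref{prop:CB}, it suffices to compute $\hom(\m,\n)$ and $\hom(\n,\m)$.

In case (1), compute the normal forms $x$ and $y$ of $\m$ and $\n$, using disjoint sets of parameters. By Proposition \ref{prop:normal} and algebraic independence, $\hom(\m,\n)$ is the dimension of the space \eqref{eq:hom} for these $x$ and $y$. This space is a direct sum over pairs of connected components of $\Gamma_\m$ and $\Gamma_\n$. Each summand is the kernel of a matrix involving at most $2c$ parameters. Its dimension is found on a grid, as in Proposition \ref{prop:time}. The same applies to $\hom(\n,\m)$.

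In case (2), use Theorem \ref{main:rigid} to construct the rigid module $X=(M_\m,x)$. Let $y_1,\ldots,y_s$ be a rational basis of $E_\n$. Define maps $\Hom_Q(M_\m,M_\n)\to E(M_\m,M_\n)$ by
\[L_0(\phi)=\phi x,\qquad L_j(\phi)=-y_j\phi\quad(1\le j\le s).\]
We have $M_{k\n}=M_\n\otimes\CC^k$ and $E_{k\n}=E_\n\otimes\Mat_{k\times k}$. For $y=\sum_{j\ge1}y_j\otimes Z_j$, the space \eqref{eq:hom} is the kernel of
\[L_0\otimes\mathrm{Id}_k+\sum_{j\ge1}L_j\otimes Z_j.\]
Therefore $h_X(k\n)=k\dim\Hom_Q(M_\m,M_\n)-r_k$. Since $X$ is reachable, Corollary \ref{cor:homogeneous} gives
\[\hom(\m,\n)=h_X(\n)=\dim\Hom_Q(M_\m,M_\n)-\lim_{k\to\infty}r_k/k.\]
Theorem \ref{thm:ncrank} computes the right side. The same argument with $h^X$ and the maps $\phi\mapsto-x\phi$ and $\phi\mapsto\phi y_j$ on $\Hom_Q(M_\n,M_\m)$ computes $\hom(\n,\m)$.
\end{proof}

\end{document}
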